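# Interlacing queue inversions: a tableau formula for Macdonald intersection and piece polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer, Mandelshtam and Martin expressed the modified Macdonald polynomial as a sum over fillings weighted by maj and quinv. We extend their formula to the Macdonald intersection polynomials of Bergeron and Garsia, with any number of corners, and to the Macdonald piece polynomials of Kim and Oh. For every shape, the formula is an explicit product times a positive series. For a class of shapes that includes all partitions with distinct parts, it gives a finite positive sum. For partitions with distinct parts, this solves the monomial expansion problem of Kim and Oh and proves their Schur positivity conjecture.

## 1. Background

We use the conventions of [AMM]. The diagram of $\lambda$ has bottom-justified columns of heights $\lambda_1\ge\lambda_2\ge\cdots$. The cell $(r,c)$ lies in row $r$ and column $c$, and row $r$ has $\lambda'_r$ cells. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

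In any bottom-justified diagram, an ordered pair of cells $(x,x')$ is *attacking* if $x$ is to the right of $x'$ in the same row, or if $x$ is one row above $x'$ and strictly to its left. Let $\operatorname{ainv}(\sigma)$ count the attacking pairs with $\sigma(x)>\sigma(x')$. A *descent* is a cell whose entry exceeds the entry below it. The main theorem of [AMM] is

$$\widetilde H_\lambda(X;q,t)=\sum_\sigma x^\sigma q^{\operatorname{maj}(\sigma)}t^{\operatorname{quinv}(\sigma)}. \tag{1}$$

By [AMM, §4], the statistics can be written as sums over the descents $(r+1,c)$:

$$\operatorname{maj}=\sum(\lambda_c-r),\qquad \operatorname{quinv}=\operatorname{ainv}-\sum(\lambda'_r-c).$$

### The polynomials

Choose a set $S=\{h_1>\dots>h_k\}$ of parts of $\lambda$, with $k\ge0$. The last cell of row $h_i$ is removable, and we call it corner $i$. Put

$$\omega_r=q^{r-1}t^{\lambda'_r-1},\qquad u_i=\omega_{h_i}.$$

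For $J\subseteq\{1,\dots,k\}$, let $\lambda^J$ be $\lambda$ with the corners in $J$ removed, and let $u_J=(u_i)_{i\in J}$. For $0\le d\le k$ and a partition $\kappa$ with $k-d\ge\kappa_1\ge\dots\ge\kappa_d\ge0$, define

$$I_{d,\kappa}=(-1)^{|\kappa|}\sum_{|J|=d}\frac{s_\kappa(u_J)\prod_{j\notin J}u_j^{d-1}}{\prod_{i\in J,\,j\notin J}(u_j-u_i)}\;\widetilde H_{\lambda^J}. \tag{2}$$

For $k=0$ this is $\widetilde H_\lambda$. When all corners are chosen, it is the *Macdonald piece polynomial* of [KO]. Kim and Oh use the variables $1/u_i$ and index it by the complement of $\kappa$ in the $d\times(k-d)$ rectangle.

For a nonempty set $A$ of corners, the *Macdonald intersection polynomial* [BG, KLO2] is

$$\mathcal I_A=\sum_{i\in A}\widetilde H_{\lambda^{\{i\}}}\prod_{j\in A\setminus\{i\}}\frac{u_i}{u_i-u_j}.$$

In particular $\mathcal I_{\{1,\dots,k\}}=I_{1,(k-1)}$.

### Best previous results

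**Formulas for $\widetilde H_\lambda$.** Haglund, Haiman and Loehr gave the formula with the statistic inv [HHL1] and extended it to any order of the columns [HHL2]. Jin and Lin proved that $(\operatorname{maj},\operatorname{inv})$ and $(\operatorname{maj},\operatorname{quinv})$ are equidistributed on fillings with prescribed row contents [JL1]. They also found sixteen further statistics with this property [JL2]. Dantas e Moura and Mandelshtam gave explicit column-exchange bijections [DM].

**Two corners.** Kim, Lee and Oh gave a positive monomial formula for $\mathcal I_A$ when $|A|=2$ [KLO1]. Its Schur positivity, conjectured by Butler, was proved by Guo, Kang and Xiong [GKX].

**More corners.** Guo, Kang, Su and Xiong proved geometrically that $\mathcal I_A$ is the Frobenius characteristic of the intersection of the Garsia–Haiman modules of the $\lambda^{\{i\}}$, $i\in A$ [GKSX]. Kim, Lee and Oh showed that one skewing of $\mathcal I_A$ already yields the shuffle theorem, and described finding a combinatorial formula for $\mathcal I_A$ as very challenging [KLO2].

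**Piece polynomials.** Kim and Oh showed that one skewing of (2) yields the Loehr–Warrington formula [KO]. They conjectured that (2) is Schur positive up to an explicit sign. They noted that even monomial positivity was unknown, and posed the problem of finding a monomial expansion.

I know of no earlier positive tableau formula for $\mathcal I_A$ with $|A|\ge3$, or for the piece polynomials with $d\ge2$.

## 2. Results

Call the columns containing the chosen corners *marked*. Form a diagram $D$ by moving them to the far left, keeping the order among the marked columns and among the unmarked ones. Columns $1,\dots,k$ of $D$ then have heights $h_1,\dots,h_k$. Let $\rho_c$ be the original position of column $c$ of $D$.

A *lifted letter* is a pair $p=(w,a)$ consisting of a *winding* $w\in\mathbb Z$ and a *letter* $a\in\{1,2,\dots\}\cup\{\infty\}$. It is a *hole* if $a=\infty$. Order lifted letters by

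$$(w,a)<(w',a')\iff w<w',\ \text{ or }\ w=w'\text{ and }a>a',$$

and put $(w,a)^+=(w+1,a)$. Call row $r$ *thin* if $r\notin S$ and the row has at most two marked cells.

**Definition.** A filling $T\in\mathcal T_{d,\kappa}$ has a positive integer in each unmarked cell of $D$ and a lifted letter in each marked cell, subject to two conditions.

1. The marked entries of row 1 increase strictly from left to right. Exactly $d$ of them are holes, with windings $\kappa_j+d-j$ for $1\le j\le d$. The other $k-d$ have windings $d-1,d,\dots,k-2$. There are no holes in other rows.

2. Let $p_i$ and $p'_i$ be the marked entries of rows $r$ and $r+1$.
   - If row $r$ is not thin, then $p_i\le p'_i<p_{i+1}$ for every $p'_i$. The second inequality is omitted when $p_{i+1}$ does not exist.
   - If row $r$ is thin, then $p_i\le p'_i<p_i^+$. If it has two marked cells, we also require that $p'_1<p_2$ or $p'_2\ge p_1^+$.

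These conditions force the marked entries of every row to increase strictly. Condition 1 determines the positions of the holes and the bottom windings $w_1\le\dots\le w_k$.

For a marked cell $x=(r+1,c)$, let $\operatorname{wr}(x)$ be its winding minus the winding of the cell below it. For an unmarked cell, let $\operatorname{wr}(x)=[x\text{ is a descent}]$. Summing over all cells $x=(r+1,c)$ above the bottom row, define

$$\operatorname{maj}(T)=\sum_x \operatorname{wr}(x)\,(\lambda_{\rho_c}-r),$$

$$\operatorname{quinv}(T)=\operatorname{ainv}(T)-\sum_x\operatorname{wr}(x)\,\bigl(\lambda'_r-\rho_c-[c>k\text{ and }r\in S]\bigr).$$

Here $\operatorname{ainv}(T)$ and the content monomial $x^T$ are computed in $D$ from the letters alone, with holes ignored. Finally, put $h_3=0$ if $k\le2$, and set

$$\varepsilon(\kappa)=\sum_j\min(\kappa_j,j-1),\qquad \Pi=\prod_{\substack{1\le r<h_3\\ r\notin S}}\ \prod_{i:\,h_i>r}\Bigl(1-\frac{u_i}{\omega_r}\Bigr).$$

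**Theorem.** For all $\lambda$, $S$, $d$ and $\kappa$ as above,

$$\boxed{\;(-1)^{\varepsilon(\kappa)}I_{d,\kappa}=\Pi\cdot\prod_{i=1}^k u_i^{\,w_i-i+1}\sum_{T\in\mathcal T_{d,\kappa}}x^Tq^{\operatorname{maj}(T)}t^{\operatorname{quinv}(T)}\;} \tag{3}$$

as formal Laurent series in $q$. If $S$ contains every positive integer below $h_3$, then $\Pi=1$ and there are finitely many fillings of each content.

The case $k=0$ is exactly (1). For $k=2$ the formula is finite and positive for every shape, so it covers the case treated in [KLO1], by a different rule. For $S=\{1,\dots,k\}$ it is finite and positive for every $k$ and $d$.

**Corollary A.** For every nonempty $A\subseteq\{1,\dots,k\}$,

$$\mathcal I_A=\sum_{s=0}^{k-1}e_{k-1-s}(u_j:j\notin A)\;I_{1,(s)}.$$

Consequently (3) gives a finite positive formula for $\mathcal I_A$ whenever every row below the third-highest corner in $A$ ends in a corner of $\lambda$. If $\lambda$ or $\lambda'$ has distinct parts, we obtain such a formula for every set of corners.

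**Corollary B.** If $S=\{1,\dots,k\}$, then $(-1)^{\varepsilon(\kappa)}I_{d,\kappa}$ is a finite sum of LLT polynomials multiplied by Laurent monomials in $q,t$. In particular, the Schur positivity conjecture of Kim and Oh holds whenever $\lambda$ or $\lambda'$ has distinct parts.

When $\Pi\ne1$, formula (3) is exact but does not exhibit positivity. A finite positive formula for all shapes remains open.

**Example.** Let $\lambda=(3,2,1)$, $S=\{3,2,1\}$, $d=1$ and $\kappa=(2)$. The bottom windings are $0,1,2$, and the last bottom cell is the hole. The cell $(2,2)$ has winding $1$. The cells $(2,1)$ and $(3,1)$ have three possible pairs of windings:

| Windings | Contribution |
|---|---|
| $0,0$ | $s_5+ts_{41}+t^2s_{32}$ |
| $0,1$ | $q(s_{41}+ts_{32}+ts_{311}+t^2s_{221})$ |
| $1,1$ | $q^2(s_{32}+ts_{221})$ |

Their sum is the intersection polynomial of $(3,2)$, $(3,1,1)$ and $(2,2,1)$. It has dimension $40=5!/3$.

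**Method.** The proof of the Theorem uses (1) and is otherwise self-contained. Section 3 is an $R$-matrix form of the column exchange and cycling rules of [HHL2, KLO1]. For earlier use of the Yang–Baxter equation with $\widetilde H_\lambda$, see [GW]. The new steps are in Sections 4 and 5, where we antisymmetrize over the orders of the marked columns. The resulting cancellation is a $t$-analogue of the Lindström–Gessel–Viennot argument, suggested by the Casselman–Shalika formula for Whittaker functions.

Throughout the proof, finite letters lie in $\{1,\dots,N\}$ for an arbitrary fixed $N$. Infinite sums are taken in $\mathbb Q(t)[x_1,\dots,x_N]((q))$.

## 3. Exchanging columns

For a function $f$ of two letters, define

$$\bigl(R(z,z')f\bigr)(b_1,b_2)=f(b_1,b_2)+t^{[b_1>b_2]}\,\frac{z-z'}{z-tz'}\,\bigl(f(b_2,b_1)-f(b_1,b_2)\bigr). \tag{4}$$

This operator depends only on $z/z'$ and acts separately on each multiset $\{b_1,b_2\}$. It does not change the values at $b_1=b_2$. For two distinct letters, with the increasing word listed first, its matrix is

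$$R=\frac1{z-tz'}\begin{pmatrix}(1-t)z'&z-z'\\ t(z-z')&(1-t)z\end{pmatrix}.$$

Writing $\mathbf 1=(1,1)^{\mathsf T}$, we have

$$R\mathbf 1=\mathbf 1,\qquad (t,1)R=(t,1),\qquad R(z',z)R(z,z')=1. \tag{5}$$

**Lemma 1.** Let $L_{z,z'}$ be the matrix with entries

$$L_{z,z'}(b,a)=t^{[a_1<a_2]+[a_1>b_2]}\,z^{[a_1>b_1]}\,z'^{\,[a_2>b_2]},$$

where $a$ and $b$ each run over the orderings of a fixed multiset of two letters. Then

$$R(z,z')L_{z,z'}=L_{z',z}R(z,z').$$

*Proof.* Put

$$E=\begin{pmatrix}t&1\\t&1\end{pmatrix},\qquad \Omega=\Omega_{z,z'}=\begin{pmatrix}0&z\\tz'&0\end{pmatrix}.$$

By (5), $RE=E=ER$. Direct multiplication gives $R\,\Omega_{z,z'}=\Omega_{z',z}R$.

Suppose both multisets have distinct letters. For each letter of $a$, record how many letters of $b$ it exceeds. The six cases are:

| Counts | $0,0$ | $0,1$ | $0,2$ | $1,1$ | $1,2$ | $2,2$ |
|---|---|---|---|---|---|---|
| $L_{z,z'}$ | $E$ | $t+\Omega$ | $E\Omega$ | $\Omega E$ | $t(zz'+\Omega)$ | $tzz'E$ |

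The identity follows in each case.

If only $a$ has equal letters, then $L$ is $\mathbf 1$, $\Omega\mathbf 1$ or $tzz'\mathbf 1$. If only $b$ has equal letters, then $L$ is $(t,1)$, $(t,1)\Omega$ or $tzz'(t,1)$. If both do, then $L$ is $1$ or $tzz'$. These cases follow from (5) and the relation for $\Omega$. ∎

An *arrangement* is a sequence of bottom-justified columns in which column $c$ has a height $\alpha_c$ and a parameter $z_c$. Fix row constants $v_r$ and letter weights $\phi_r(a)$. Give a descent at $(r+1,c)$ the weight

$$y_{r,c}=\frac{z_c}{v_r\,t^{e_{r,c}}},\qquad e_{r,c}=\#\{j>c:\alpha_j=r\}. \tag{6}$$

The weight of an ordinary filling $\sigma$ is the product of $t^{\operatorname{ainv}(\sigma)}$, its descent weights, and the factors $\phi_r(\sigma(r,c))$. Let $Z$ be the total weight of all fillings.

For a word $b$ placed in row $r$, let $F^r(b)$ be the sum, over fillings of the higher rows, of the product of all factors that involve a cell above row $r$. We allow the letter $\infty$ in $b$. Write

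$$\operatorname{co}(b)=\#\{i<j:b_i<b_j\},\qquad \phi_r(b)=\prod_i\phi_r(b_i).$$

Then $Z=\sum_b t^{\operatorname{co}(b)}\phi_1(b)F^1(b)$, summed over words of finite letters.

**Lemma 2.** Let $h=\min(\alpha_c,\alpha_{c+1})$ and suppose $z_c/z_{c+1}\neq t^{\pm1}$. Assume one of the following:

- $\alpha_c=\alpha_{c+1}$;
- the shorter of the two columns has parameter $v_ht^{1+e}$, where $e=\#\{j>c+1:\alpha_j=h\}$.

Exchange the two columns together with their parameters, and denote the new quantities by $\bar F^r$ and $\bar Z$. Then $\bar Z=Z$, and

$$\bar F^r=R(z_c,z_{c+1})F^r\qquad(r\le h),$$

where $R$ acts on the letters in these two columns.

*Proof.* First take $r=h$. If the heights are equal, then $F^h=\bar F^h$ is symmetric in the two letters, so $R$ fixes it.

Otherwise, by (5) we may assume that column $c$ is the taller one. Fix the rows above $h$. Let $a$ be the entry of the taller column in row $h+1$, and let $b_1,b_2$ be the two entries in row $h$. By hypothesis $y_{h,c}=y:=z_c/z_{c+1}$, and the exchange turns this descent weight into $ty$. Up to a common factor symmetric in $b_1,b_2$, the weights before and after the exchange are

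$$f=y^{[a>b_1]}t^{[a>b_2]},\qquad \bar f=(ty)^{[a>b_2]}.$$

If $a$ exceeds both letters or neither, these are equal and symmetric. If $b_1<a\le b_2$, then

$$Rf=y+\frac{y-1}{y-t}(t-y)=1.$$

If $b_2<a\le b_1$, then

$$Rf=t+t\,\frac{y-1}{y-t}(y-t)=ty.$$

So $Rf=\bar f$ in all cases.

Now let $r<h$, and assume the claim for $r+1$. We obtain $F^r$ from $F^{r+1}$ by summing over row $r+1$. Fix the entries of that row outside the two columns. The remaining kernel is $L_{y_{r,c},\,y_{r,c+1}}$ times a factor symmetric in the two upper letters and in the two lower letters. The exchange swaps $y_{r,c}$ and $y_{r,c+1}$, whose ratio is $z_c/z_{c+1}$. Lemma 1 gives the claim for $r$.

Finally, $(t,1)R=(t,1)$ gives $\bar Z=Z$. ∎

Now let the heights be a rearrangement of $\lambda$, and give each column an integer *rank* $\rho_c$. Specialize to

$$z_c=q^{\alpha_c-1}t^{\rho_c-1},\qquad v_r=q^{r-1}t^{\lambda'_{r+1}-1},\qquad \phi_r(a)=x_a.$$

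The descent weights become

$$y_{r,c}=q^{\alpha_c-r}\,t^{\rho_c-\lambda'_{r+1}-e_{r,c}}. \tag{7}$$

The *standard* ranks are $\rho_c=\#\{j:\alpha_j>\alpha_c\}+\#\{j\ge c:\alpha_j=\alpha_c\}$. Call the ranks *good* if they arise from the standard ranks by permutations within runs of adjacent columns of equal height.

**Lemma 3.** For good ranks, $Z=\widetilde H_\lambda$.

*Proof.* Apply Lemma 2 with indeterminate parameters. It shows that the polynomial $Z$ is symmetric in the parameters of two adjacent columns of equal height. So all good ranks give the same value.

With standard ranks, any two adjacent columns of unequal heights satisfy the second hypothesis of Lemma 2, and the ranks remain standard after the exchange. So $Z$ does not depend on the order of the heights.

For decreasing heights, the ranks $\rho_c=c$ are good, and (7) becomes $q^{\lambda_c-r}t^{c-\lambda'_r}$. Then $Z$ is the sum in (1). ∎

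For $\pi\in\mathfrak S_k$, let $D_\pi$ be $D$ with its marked columns in the order $\pi(1),\dots,\pi(k)$. Give each column its original position in the diagram of $\lambda$ as its rank. These ranks are good: they differ from the standard ranks by reversing each run of unmarked columns of equal height. The marked column of height $h_i$ has parameter $u_i$.

For $P\subseteq\{1,\dots,k\}$, let $g^P_\pi$ be the total weight of the ordinary fillings of $D_\pi$ that have the letter $\infty$ exactly in the bottom cells at positions $P$. These cells have letter weight $1$ and are ignored in $\operatorname{ainv}$.

**Lemma 4.** We have $g_\pi^{\{1,\dots,d\}}=\widetilde H_{\lambda^J}$, where $J=\{\pi(1),\dots,\pi(d)\}$.

*Proof.* Delete the bottom cell of the first column, whose height we call $h$. Move the rest of this column to the far right and lower it by one row. If $h=1$, the column disappears. This operation preserves the ordered attacking pairs and the descents among the remaining cells.

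Keep all ranks, and compute (7) for the new partition. In an unmoved column, $\lambda'_{r+1}$ decreases by $[h=r+1]$ and $e_{r,c}$ increases by the same amount. In the moved column, the cell $(r+1,1)$ with $2\le r<h$ has descent weight $q^{h-r}t^{\rho_1-\lambda'_r}$ both before and after the move. So weights are preserved.

The move also carries standard ranks to standard ranks. The moved column has standard rank $\lambda'_h$ before and after. A column of height $h-1$ loses one taller column and gains one column of equal height on its right. All other standard ranks are unaffected.

The runs of unmarked columns stay adjacent, so the ranks remain good. Perform the move $d$ times and apply Lemma 3. ∎

## 4. Antisymmetrization produces interlacing

In this section, fix all entries of the unmarked columns. These columns lie to the right of all marked ones. Their inversions with a marked cell therefore depend only on that cell's row and letter, and we absorb them into $\phi_r$.

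The marked columns now form an arrangement of their own, with parameters $u_i$. By (7), its row constants are $v_r=\omega_r/t$ for $r\in S$ and $v_r=\omega_r$ otherwise. Lemma 2 applies to any two adjacent marked columns, in any order $\pi$.

Suppose row $r$ has $m$ marked cells. The function $F^r$ of this arrangement depends only on the relative order $\pi\in\mathfrak S_m$ of the $m$ tallest marked columns, so we write it as $F^r_\pi$. For lifted letters $p_i=(w_i,b_i)$ with arbitrary windings, define

$$W_r(p_1,\dots,p_m)=\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,u_\pi^w\,F^r_\pi(b),\qquad u_\pi^w=\prod_i u_{\pi(i)}^{w_i}.$$

Put $W_{h_1+1}=1$.

Let row $r+1$ have $n$ marked cells. Thus $n=m-1$ if $r\in S$, and $n=m$ otherwise. For $p'_i=(w'_i,a_i)$ with finite letters, $1\le i\le n$, put

$$K_r(p,p')=t^{\operatorname{co}(a)+\operatorname{cr}(a,b)}\,\phi_{r+1}(a)\,\omega_r^{|w|-|w'|}.$$

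Here $|w|=\sum w_i$ and $\operatorname{cr}(a,b)=\#\{i<j:a_i>b_j\}$.

**Proposition 5.** If $r\le h_1$ and $p_1<\dots<p_m$, then

$$W_r(p)=C_r\sum_{p'}K_r(p,p')\,W_{r+1}(p'),$$

where $p'$ runs over the rows allowed above $p$ by condition 2. The constant is $C_r=1$ if row $r$ is thin, and $C_r=\prod_{i\le n}(1-u_i/\omega_r)$ otherwise.

*Proof.* Write $\omega=\omega_r$. For lifted letters $\xi_i=(\hat w_i,\hat b_i)$, $1\le i\le n$, define two sums of the terms $K_r(p,p')W_{r+1}(p')$:

- $B(\xi)$ is the sum over all $p'$ with $\xi_i\le p'_i<\xi_i^+$ for every $i$;
- $U(\xi)$ is the sum over all $p'$ with $\xi_i\le p'_i$ for every $i$.

Raising $w'_i$ by one multiplies the term indexed by $\tau\in\mathfrak S_n$ by $u_{\tau(i)}/\omega$. This monomial has positive degree in $q$. Summing geometric series gives

$$B(\xi)=U(\xi)\prod_{i\le n}(1-u_i/\omega). \tag{8}$$

Each finite letter $a$ has exactly one lift in $[\xi_i,\xi_i^+)$, and its winding is $\hat w_i+[a>\hat b_i]$. Hence

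$$B(\xi)=\omega^{|w|-|\hat w|}\sum_{\tau\in\mathfrak S_n}\operatorname{sgn}(\tau)\,u_\tau^{\hat w}\sum_a t^{\operatorname{co}(a)+\operatorname{cr}(a,b)}\phi_{r+1}(a)\prod_i\Bigl(\frac{u_{\tau(i)}}{\omega}\Bigr)^{[a_i>\hat b_i]}F_\tau^{r+1}(a). \tag{9}$$

**Cancellation.** *If $\xi_i=\xi_{i+1}=p_{i+1}$, then $B(\xi)=0$. This remains true if the sum is restricted by any condition symmetric in $a_i,a_{i+1}$.*

To prove this, fix the other letters of $a$ and the multiset $\{a_i,a_{i+1}\}$. The kernel in (9) is then a constant times

$$L_{u_{\tau(i)}/\omega,\;u_{\tau(i+1)}/\omega}\bigl((b_{i+1},b_{i+1}),(a_i,a_{i+1})\bigr).$$

Let $\bar\tau$ be $\tau$ with positions $i,i+1$ exchanged. The constant is the same for $\tau$ and $\bar\tau$, and Lemma 2 gives $F^{r+1}_{\bar\tau}=RF^{r+1}_\tau$. By Lemma 1, the inner sum for $\bar\tau$ is obtained from the inner sum for $\tau$ by applying $R$ to the two lower letters. Those letters are equal, so the two sums agree. Also $u_\tau^{\hat w}=u_{\bar\tau}^{\hat w}$, because $\hat w_i=\hat w_{i+1}$. The terms for $\tau$ and $\bar\tau$ therefore cancel.

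If $r\notin S$, then (9) with $\xi=p$ says directly that

$$B(p)=W_r(p). \tag{10}$$

*Thin rows.* For $m=1$, equation (10) is the assertion. For $m=2$, the terms of $B(p)$ forbidden by condition 2 are those with both $p'_1$ and $p'_2$ in $[p_2,p_1^+)$. They form the part of $B(p_2,p_2)$ cut out by a symmetric condition on the letters. Their sum is zero.

*Other rows.* Expand each interlacing condition as

$$[p_i\le p'_i<p_{i+1}]=[p'_i\ge p_i]-[p'_i\ge p_{i+1}].$$

By (8), the right side of the proposition equals

$$\sum_{\eta\in\{0,1\}^n}(-1)^{|\eta|}B(p_{1+\eta_1},\dots,p_{n+\eta_n}),$$

where $\eta_n=0$ is required if $n=m$. By the cancellation, a term vanishes whenever $(\eta_i,\eta_{i+1})=(1,0)$ for some $i$.

If $r\notin S$, only $\eta=0$ remains, and (10) finishes the proof.

If $r\in S$, then $n=m-1$ and $\omega=u_m$. The remaining terms are

$$\sum_{j=1}^m(-1)^{m-j}B(p_1,\dots,p_{j-1},p_{j+1},\dots,p_m).$$

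Consider the term indexed by $j$ and $\tau$, and let $\pi$ be $\tau$ with $m$ inserted at position $j$. Then

$$\operatorname{sgn}(\pi)=(-1)^{m-j}\operatorname{sgn}(\tau),\qquad \omega^{|w|-|\hat w|}u_\tau^{\hat w}=u_\pi^w.$$

In the order $\pi$, a letter $a_i$ with $i<j$ lies above $b_i$ and has descent weight $u_{\tau(i)}/\omega$. A letter $a_i$ with $i\ge j$ lies above $b_{i+1}$ and has descent weight $tu_{\tau(i)}/\omega$. It does not attack $b_{i+1}$, so the factor $t^{[a_i>b_{i+1}]}$ in $t^{\operatorname{cr}(a,b)}$ supplies exactly this extra $t$.

The inner sum in (9) is therefore $F^r_\pi(b)$. Summing over $j$ and $\tau$ gives $W_r(p)$. ∎

## 5. Proof of the Theorem

For $P\subseteq\{1,\dots,k\}$ and $w\in\mathbb Z^k$, put

$$G(P;w)=\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,u_\pi^w\,g_\pi^P,\qquad \Delta(u)=\prod_{i<j}(u_j-u_i).$$

Let $P_0$ and $w$ be the hole positions and bottom windings prescribed by condition 1. We evaluate $G(P_0;w)$ in two ways.

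### First evaluation

The quantity $G(P_0;w)$ is the sum of $W_1(p)$ over all unmarked fillings and all bottom rows $p$ satisfying condition 1, each taken with its own weight. Apply Proposition 5 for $r=1,\dots,h_1$.

The constants from the rows in $S$ multiply to $\prod_{i<j}(1-u_i/u_j)$. Thus

$$\prod_rC_r=\Pi\cdot\Delta(u)\prod_iu_i^{1-i}.$$

Write $w(r,i)$ for the winding of the cell $(r,i)$. The powers of the $\omega_r$ contributed by marked column $i$ multiply to

$$u_i^{w(h_i,i)}\prod_{r<h_i}\omega_r^{w(r,i)-w(r+1,i)}=u_i^{w_i}\prod_{r<h_i}(u_i/\omega_r)^{\operatorname{wr}(r+1,i)}.$$

Here $u_i/\omega_r=q^{h_i-r}t^{\rho_i-\lambda'_r}$. For an unmarked column $c$ of $D$, the descent weight (7) is $q^{\lambda_{\rho_c}-r}t^{\rho_c-\lambda'_r+[r\in S]}$. These are the weights in the definitions of $\operatorname{maj}(T)$ and $\operatorname{quinv}(T)$. The remaining factors multiply to $x^Tt^{\operatorname{ainv}(T)}$. Hence

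$$G(P_0;w)=\Delta(u)\cdot\bigl(\text{right side of (3)}\bigr). \tag{11}$$

### Second evaluation

We move the holes to the left, using two rules.

If $i,i+1\notin P$, then Lemma 2 and (5) show that $g^P_\pi$ is unchanged by exchanging positions $i,i+1$ of $\pi$. This gives the first rule.

**Vanishing rule.** We have $G(P;w)=0$ if two equal windings occur in one run of consecutive positions outside $P$.

Next suppose $i\in P$ and $i+1\notin P$, and put $P'=(P\setminus\{i\})\cup\{i+1\}$. Write $z=u_{\pi(i)}$ and $z'=u_{\pi(i+1)}$, and let $\bar\pi$ be $\pi$ with these positions exchanged. Lemma 2 and (4), with $b_1=\infty$, give

$$g_\pi^{P'}=g_\pi^P+\frac{z-tz'}{t(z-z')}\bigl(g_{\bar\pi}^P-g_\pi^P\bigr).$$

Substitute this into $G(P';\dots,\beta,\gamma,\dots)$, where $\beta<\gamma$ are the windings at positions $i,i+1$. Reindex the terms containing $g^P_{\bar\pi}$. The monomial $z^\beta z'^\gamma$ is then replaced by

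$$\frac{(t-1)z^{\beta+1}z'^\gamma+(z'-tz)z^\gamma z'^\beta}{t(z-z')}=-z^\gamma z'^\beta-(1-t^{-1})\sum_{j=1}^{\gamma-\beta-1}z^{\beta+j}z'^{\,\gamma-j}.$$

This gives the second rule:

$$G(P';\dots,\beta,\gamma,\dots)=-G(P;\dots,\gamma,\beta,\dots)-(1-t^{-1})\sum_{j=1}^{\gamma-\beta-1}G(P;\dots,\beta+j,\gamma-j,\dots). \tag{12}$$

Start from $G(P_0;w)$. Use (12) to move the holes to positions $1,\dots,d$, one at a time, beginning with the leftmost.

A hole has winding $\gamma\le k-1$. The non-holes that precede it therefore have the consecutive windings $d-1,\dots,\gamma-1$, if there are any. When the hole passes the one with winding $\beta$, those it has already passed lie immediately to the right, with windings $\beta+1,\dots,\gamma-1$. Every winding $\gamma-j$ in the last sum of (12) repeats one of these. By the vanishing rule, that sum is zero.

Each step therefore only changes the sign. The number of steps is

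$$\sum_j\max(\kappa_j-j+1,0)=|\kappa|-\varepsilon(\kappa).$$

Let $\gamma_1<\dots<\gamma_d$ be the windings of the holes. We have shown that

$$G(P_0;w)=(-1)^{|\kappa|-\varepsilon(\kappa)}\,G\bigl(\{1,\dots,d\};\gamma_1,\dots,\gamma_d,d-1,\dots,k-2\bigr).$$

Apply Lemma 4, and group the permutations according to $J=\{\pi(1),\dots,\pi(d)\}$. By the bialternant formula, the last $G$ equals

$$\sum_{|J|=d}\operatorname{sgn}(J)\,s_\kappa(u_J)\,\Delta(u_J)\,\Delta(u_{J^c})\prod_{j\notin J}u_j^{d-1}\;\widetilde H_{\lambda^J}.$$

Here $\operatorname{sgn}(J)$ is the sign of the permutation that lists $J$ and then $J^c$, each in increasing order. Since

$$\Delta(u)=\operatorname{sgn}(J)\,\Delta(u_J)\,\Delta(u_{J^c})\prod_{i\in J,\,j\notin J}(u_j-u_i),$$

we obtain $G(P_0;w)=(-1)^{\varepsilon(\kappa)}\Delta(u)\,I_{d,\kappa}$. The $u_i$ are distinct, so comparison with (11) proves (3).

Finally, suppose $S$ contains every positive integer below $h_3$. Then $\Pi$ is an empty product, and every row is thin or belongs to $S$. In either case condition 2 bounds each $p'_i$ above and below in terms of $p$. So only finitely many windings occur. ∎

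**Remark.** For $d=0$, the proof works with $\phi_r(a)=x_{r,a}$, because no column is lowered. The sum in (1) over fillings with prescribed row contents therefore equals $\Pi\sum q^{\operatorname{maj}(T)}t^{\operatorname{quinv}(T)}x^T$, taken over the $T\in\mathcal T_{0,\varnothing}$ with the same row contents. So this case also has the row-by-row refinement studied in [JL1, JL2].

## 6. Proofs of the corollaries

The symmetry $\widetilde H_\lambda(X;q,t)=\widetilde H_{\lambda'}(X;t,q)$ shows that transposing $\lambda$ and its chosen corners only interchanges $q$ and $t$ in $I_{d,\kappa}$ and $\mathcal I_A$. For the statements about distinct parts, we may therefore assume that $\lambda'$ has distinct parts. Every row then ends in a corner.

*Proof of Corollary A.* The coefficient of $\widetilde H_{\lambda^{\{i\}}}$ in $I_{1,(s)}$ is $(-u_i)^s/\prod_{j\ne i}(u_j-u_i)$. Moreover,

$$\sum_{s=0}^{k-1}e_{k-1-s}(u_j:j\notin A)\,(-u_i)^s=(-u_i)^{|A|-1}\prod_{j\notin A}(u_j-u_i).$$

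This vanishes for $i\notin A$, and for $i\in A$ it yields the coefficient in $\mathcal I_A$.

For the positive formula, let $S$ consist of the rows of the corners in $A$, together with all rows below the third-highest of them if $|A|\ge3$. Then $\Pi=1$, and $\varepsilon((s))=0$ for every $s$. ∎

*Proof of Corollary B.* We use LLT polynomials as in [AMM, §3.2]. They count semistandard fillings of a tuple of skew shapes by inversions. An inversion is a pair of cells $x,x'$ with the larger entry in $x$, where $x$ lies on the same diagonal as $x'$ in an earlier shape, or on the next higher diagonal in a later shape.

Divide $\mathcal T_{d,\kappa}$ into classes by fixing all windings and the descent sets of the unmarked columns. There are finitely many classes. We show that each nonempty class contributes a Laurent monomial times an LLT polynomial.

*The shapes.* As in [AMM, §4], an unmarked column with fixed descent set corresponds to a ribbon, with row $r$ placed on diagonal $r$.

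Give the marked cell $(r,i)$ the new coordinates $(i,j)$, where $j=r+i$. The marked cells form the triangle $1\le i<j\le k+1$. No row containing marked cells is thin. So condition 2 says that the lifted letters increase weakly with $j$ and strictly with $i$.

Let $B_w$ be the set of marked cells of winding $w$ that are not holes. We claim that $B_w$ is convex in the product order on $\mathbb Z^2$. Take $(i,j)\le(i',j')$ in $B_w$. Any cell of the triangle between them has winding $w$. It is not a hole, since a hole is the smallest lifted letter of its winding.

If $i'\ge j$, then the bottom cells $(j-1,j)$ and $(j,j+1)$ both lie in $B_w$, contrary to condition 1. So $i'<j$. The whole rectangle between the two cells then lies in the triangle, and hence in $B_w$. This proves the claim.

After rotation by $180^\circ$, each $B_w$ is thus a skew shape, with row $r$ of $D$ on diagonal $r$. Conditions between cells of different windings, or involving a hole, depend only on the fixed windings. The conditions inside $B_w$ say exactly that its letters form a semistandard tableau.

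*The inversions.* List the ribbons from right to left, followed by the shapes $B_w$ in decreasing order of $w$. In $D$, marked entries increase along each row. By interlacing, the marked cell $(r+1,i)$ attacks the marked cell $(r,j)$ exactly when it holds the smaller lifted letter. It follows that the attacking inversions between different shapes are exactly the LLT inversions.

Within one $B_w$, an attacking pair in the same row is never an inversion, and an attacking pair in adjacent rows always is. The number of these inversions is therefore constant on the class. The numbers $\operatorname{wr}(x)$ are constant as well. This proves the LLT expansion.

LLT polynomials of tuples of skew shapes are Schur positive, by Grojnowski and Haiman [GH]. Hence $(-1)^{\varepsilon(\kappa)}I_{d,\kappa}$ is Schur positive.

It remains to check that our sign is the conjectured one. By the main theorem of [KO], a suitable skewing operator $e_n^\perp$ sends their signed piece polynomial to a monomial times the Loehr–Warrington sum, which is nonzero and has nonnegative coefficients. Since $e_n^\perp$ preserves Schur positivity, the two signs agree. ∎
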